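\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\bT}{\mathbf T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sn}{\mathsf n}
\newcommand{\sfc}{\mathsf c}
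\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vp}{\varpi}
\newcommand{\ab}{|\cdot|}
\newcommand{\HG}{\cH_{G'}}
\newcommand{\HS}{\cH_S}

\title[Spherical transfer for arbitrary quadratic extensions]{Offen's Spherical Transfer Theorem\\ for Arbitrary Quadratic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Offen's theorem describes the Jacquet--Ye transfer of every spherical function on the space of Hermitian matrices, for a quadratic extension $E/F$ that is unramified, of characteristic zero and of odd residual characteristic. We remove all three hypotheses. For any separable quadratic extension of non-archimedean local fields and any rank, we compute the Hironaka transform of every orbit, show that it is an isomorphism, and prove that two functions match if and only if their Hironaka and Satake transforms agree. When $E/F$ is ramified, the spherical Hecke algebra of $\GL_n(F)$ is replaced by a sum of $n+1$ commutative Hecke algebras with nebentypus. The proof is local, extends to test functions of any level in the principal series, and does not use the unit fundamental lemma.
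\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the known theorems}
Let $E/F$ be a separable quadratic extension of non-archimedean local fields, with quadratic character $\omega$. Put $G'=\GL_n(F)$, $G=\GL_n(E)$ and $K=\GL_n(\cO_E)$. Let $S$ be the space of invertible Hermitian matrices, with the action $X[g]={}^t\bar gXg$, and let $\HS=C_c^\infty(S)^K$. The Jacquet--Ye comparison relates Kloosterman integrals on $G'$ and on $S$.

For unramified $E/F$ the transfer of spherical functions is understood. The unit fundamental lemma is due to Ng\^o \cite{Ngo} and Jacquet \cite{J04}, and Jacquet \cite{J05} extended it to the spherical Hecke algebra. Hironaka \cite{H99} identified $\HS$ with the ring of symmetric Laurent polynomials. Offen \cite[Theorem~10.1]{O09} showed by a global argument that two functions match when their Hironaka and Satake transforms coincide. Mao and Wan \cite{MW} recently deduced this locally from the unit case. Their theorem, like Offen's, assumes characteristic zero and odd residual characteristic.

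For ramified $E/F$ a transfer exists \cite{J03}, and in characteristic zero it satisfies the Bessel identities of \cite{O07,FLO}. These results do not say which function matches a given $K$-orbit. One obstacle is that the spherical functions have been computed only for $n\le2$, by Hironaka \cite{H89} and, in the remaining wild cases, by Ozeri \cite{Oz}; see \cite[\S4.3]{H09}. The structure theorem of \cite{CZ} covers symmetric, alternating and unramified Hermitian matrices, but not this case.

\subsection{The theorems}
Let $f\ge0$ be the conductor exponent of $\omega$, let $\fp$ be the maximal ideal of $\cO=\cO_F$, and let $\pi$ be a uniformizer of $E$. For $f>0$ and $0\le r\le n$, use blocks of sizes $r$ and $n-r$ to define
\[
K_r=\Big\{k=\begin{pmatrix}k_{11}&k_{12}\\k_{21}&k_{22}\end{pmatrix}\in\GL_n(\cO):k_{21}\equiv0\bmod\fp^f\Big\},\qquad\omega_r(k)=\omega(\det k_{22}).
\]
For $f=0$ we allow only $r=n$. Let $\cH_r$ consist of the $\Phi\in C_c^\infty(G')$ with $\Phi(kgk')=\omega_r(kk')\Phi(g)$ for $k,k'\in K_r$, and put
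\[
\HG=\bigoplus_r\cH_r,\qquad\Lambda=\bigoplus_r\C[x_1^{\pm1},\dots,x_n^{\pm1}]^{\fS_r\times\fS_{n-r}}.
\]
The Satake transform $\cS$ on $\HG$ and the Hironaka transform $\cH$ on $\HS$ are defined in \S\ref{ss:transforms}. Let $w_0$ be the antidiagonal permutation matrix, and put
\[
\tau=\diag(1,\pi^f,\dots,\pi^{(n-1)f}),\qquad\Phi^\circ(g)=\Phi(w_0g),\qquad\Psi^\circ(X)=\Psi(X[\tau]).
\]
For $f=0$ these translations do nothing to spherical functions.

\begin{theorem}[Spherical transfer]\label{thm:main}
Let $E/F$ be any separable quadratic extension of non-archimedean local fields, and let $n\ge1$.
\begin{enumerate}
\item The maps $\cS\colon\HG\to\Lambda$ and $\cH\colon\HS\to\Lambda$ are isomorphisms.
\item For $\Phi\in\HG$ and $\Psi\in\HS$, the functions $\Phi^\circ$ and $\Psi^\circ$ match if and only if $\cS\Phi=\cH\Psi$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:explicit} gives $\cH$ in closed form on every $K$-orbit, so the transfer is explicit. Remark~\ref{rem:untranslated} gives the transfer of $\Psi$ itself. The simplest ramified instance is a unit fundamental lemma in every even rank. For $n=2$ it is an identity of the kind used by Zagier \cite{Za}. The Weil constant $\lambda$ and the uniformizer $\vp$ are fixed in \S\ref{ss:fields}.

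\begin{corollary}\label{cor:unit}
Let $f>0$ and $n=2m$. Let $\Psi_0$ be the characteristic function of the set of $X\in S$ with $X_{ii}\in\cO$, $X_{ij}\in\fp_E^{-f}$ and $v(\det X)=-fm$. Then $\Psi_0^\circ$ matches the function
\[
g\longmapsto\lambda^{-m^2}q^{\frac f2\left(\binom n3+m(m-1)\right)}\,(\omega_m\mathbf 1_{K_m})(\vp^{fm}w_0g).
\]
\end{corollary}

We derive Theorem~\ref{thm:main}(2) from a statement with no condition on the level. In \S\ref{ss:bessel} we attach to any test function a Bessel transform $\cB(\cdot,\chi)$, where $\chi$ runs over the characters of $(F^\times)^n$. The \emph{principal part} of a test function is its projection to the Bernstein components of the principal series of $G'$, or to the components of $G$ that contain their base changes.

\begin{theorem}\label{thm:level}
Let $\Phi\in C_c^\infty(G')$ and $\Psi\in C_c^\infty(S)$. If $\Phi$ and $\Psi$ match, then $\cB(\Phi,\cdot)=\cB(\Psi,\cdot)$. Moreover, $\cB(\Phi,\cdot)=\cB(\Psi,\cdot)$ if and only if their principal parts match.
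\end{theorem}

\begin{remark}
In characteristic zero the first assertion is, up to normalization, Offen's Bessel identity \cite{O07}, and the second is within reach of the global results of \cite{FLO}. What is new in Theorem~\ref{thm:level} is the case of positive characteristic and the local proof. The transform $\cB$ vanishes on the other Bernstein components, and we make no claim about them.
\end{remark}

\subsection{The local proof in outline}
We restrict the Fourier transform of a test function to the matrices of rank $n-1$. This gives a test function in rank $n-1$ whose Bessel transform is a specialization of the original one. By induction on $n$, two functions with the same transform therefore have Fourier transforms that match on all determinant shells of large valuation. These shells multiply the transform by the high Laurent coefficients of a product of gamma factors. Such a product always has a pole, so these coefficients generate the unit ideal, and the original functions match.

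To compute $\cH$ we reduce to an average over an Iwahori subgroup. The average factors into rank one integrals when the orbit is represented by a suitable block diagonal matrix.

\subsection{Organization}
Section~\ref{sec:setup} defines the transforms and states the explicit formula. Section~\ref{sec:elem} introduces $\cB$. Section~\ref{sec:fourier} treats the Fourier transform and the descent to rank $n-1$. Section~\ref{sec:mult} proves Theorem~\ref{thm:level}. Section~\ref{sec:herm} computes $\cH$, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\subsection{Sources of the method}
The inversion formula of Proposition~\ref{prop:inversion} is Jacquet's \cite{J03}; we include a proof valid in all characteristics. The use of determinant shells of the Fourier transform as multipliers comes from Mao and Wan \cite{MW}, who use a family of twisted transforms for a different comparison in \cite{MW2}. The reduction to Iwahori averages is Casselman's method \cite{Cas}, as applied by Hironaka \cite{H99}. Our reduced matrices refine Jacobowitz's splittings \cite{Jb}, and are Hermitian analogues of the maximal norm splittings of Beli \cite{Be}. The structure of $\cH_r$ goes back to Howe \cite{Ho}; see \cite{KS}.

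\section{Notation and spherical transforms}\label{sec:setup}

\subsection{Fields and groups}\label{ss:fields}
Let $v,v_E$ be the normalized valuations and $q,q_E$ the residue cardinalities. If $f=0$ we take $\pi=\vp\in F$. If $f>0$ we put $\vp=\Nm\pi$; then $\omega(\vp)=1$ and
\begin{equation}\label{eq:trace}
\Tr\fp_E^k=\fp^{\lfloor(k+f)/2\rfloor}.
\end{equation}
Fix a character $\psi$ of $F$ with conductor $\cO$.

We treat both sides at once. Let $A$ be $E$ or $F\times F$, and let $\eta$ be $\omega$ or $1$ respectively. Write $g^*={}^t\bar g$ and $X[g]=g^*Xg$, also for rectangular $g$. Let $V_n$ be the space of Hermitian matrices over $A$, and $S_n$ the set of invertible ones. The group $G_A=\GL_n(A)$ acts on functions by $(g\varphi)(X)=\varphi(X[g])$. Let $B=\bT_AN$ be its upper triangular subgroup, and put $\bT=(F^\times)^n$. For $A=F\times F$ we identify $V_n$ with $M_n(F)$ and $S_n$ with $G'$, so that $X[(g_1,g_2)]={}^tg_2Xg_1$.

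The measures on $F$ and $A$ are self-dual for $\psi$ and $\psi\circ\Tr$, so $\cO_E$ has volume $q^{-f/2}$. We use product measures on $N$ and $V_n$, and put $d^\times X=|\det X|^{-n}dX$. For $Y\in S_m$ and $\phi\in C_c^\infty(A^m)$, Weil's formula \cite{We} reads
\begin{equation}\label{eq:weil}
\int\Big(\int\phi(z)\psi(\Tr z^*u)\,dz\Big)\psi(Y[u])\,du=\lambda_A^m\,\frac{\eta(\det Y)}{|\det Y|}\int\phi(z)\psi(-Y^{-1}[z])\,dz.
\end{equation}
Here $\lambda_{F\times F}=1$. The constant $\lambda=\lambda_E$ is $1$ if $f=0$ and is $q^{-f/2}\int_{v(t)=-f}\omega(t)\psi(t)\,dt$ if $f>0$. It satisfies $\lambda^2=\omega(-1)$.

Tate's factor $\gamma(\xi)$ is defined by $\int\hat\phi\,\xi^{-1}dt=\gamma(\xi)\int\phi\,\xi\,dt/|t|$, where $\hat\phi(t)=\int\phi(s)\psi(st)\,ds$. Put $\Gamma(\xi)=\gamma(\xi^{-1}\ab)$. With $y=\xi(\vp)$,
\begin{equation}\label{eq:tate}
\gamma(\xi)=\frac{1-y}{1-q^{-1}y^{-1}}\quad(\xi\text{ unramified}),\qquad\gamma(\xi)=\lambda q^{f/2}y^f\quad(f>0,\ \omega\xi\text{ unramified}).
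\end{equation}

\subsection{Orbital integrals and matching}
Let $d_i(X)$ be the leading principal minors, with $d_0=1$, and put $\theta(u)=\psi(\Tr\sum u_{i,i+1})$ for $u\in N$. For $\varphi\in C_c^\infty(V_n)$, $\epsilon\in\{0,1\}$ and a diagonal matrix $a$ with $a_1\cdots a_{n-1}\ne0$, put
\[
O_\epsilon[\varphi;a]=\prod_{i<n}\eta(d_i(a))|d_i(a)|\int_N\varphi(a[u])\,\theta(u)^\epsilon\,du,\qquad O=O_1.
\]
A function $\Phi$ for $A=F\times F$ and a function $\Psi$ for $A=E$ \emph{match} if $O[\Phi;a]=O[\Psi;a]$ for all $a\in\bT$. This is matching with Jacquet's transfer factor $\prod_{i<n}\omega(a_1\cdots a_i)$.

\subsection{Spherical transforms}\label{ss:transforms}
Let $\chi=(\chi_1,\dots,\chi_n)$ be a character of $\bT$, not necessarily unitary. Put $x_i=\chi_i(\vp)$ and $y_{ij}=x_i/x_j$. With $a_i=d_i(X)/d_{i-1}(X)$, define
\[
p_\chi(X)=\prod_i\chi_i(a_i)\,\eta(a_i)^{n-i}|a_i|^{i-\frac{n+1}2},\qquad Z(\varphi,\chi)=\int\varphi(X)p_\chi(X)\,d^\times X.
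\]
Put $\xi_i=\eta\chi_i\chi_{i+1}^{-1}\ab^{-1}$ for $i<n$, and $\xi_n=\chi_n\ab^{-(n+1)/2}$. Then
\begin{equation}\label{eq:Z}
Z(\varphi,\chi)=\int_{V_n}\varphi(X)\prod_i\xi_i(d_i(X))\,dX=\int_{\bT}O_0[\varphi;a]\prod_i\chi_i(a_i)|a_i|^{-\frac{n+1}2}\,da.
\end{equation}
This converges when all $|\xi_i(\vp)|\le1$, and it is rational in $\chi$ by Lemma~\ref{lem:boundary}.

Let $\fs_0$ be the set of $\chi$ for which every $\chi_i\circ\Nm_{E/F}$ is unramified. The \emph{type} of $\chi\in\fs_0$ is the number $r$ of unramified $\chi_i$; the remaining $\chi_i$ are unramified twists of $\omega$. We regard $\Lambda$ as the ring of $\fS_n$-invariant regular functions on $\fs_0$, with one summand for each type.

Let $m=(m',m'')\in\Z^r\times\Z^{n-r}$ with $m'$ and $m''$ dominant. Let $c_{r,m}\in\cH_r$ be supported on $K_r\vp^mK_r$, with value $1$ at $\vp^m$. These functions form a basis of $\HG$ (Lemma~\ref{lem:satake}). We define $\cS c_{r,m}$ to vanish on the types other than $r$, and on type $r$ to be
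\[
\cS c_{r,m}=q^{\frac12\sum_{i<j}|m_i-m_j|}\,P_{m'}(x_+;q^{-1})\,P_{m''}(x_-;q^{-1}).
\]
Here $P$ is the Hall--Littlewood polynomial \cite{Mac}, and $x_+$, $x_-$ are the $x_i$ with $\chi_i$ unramified, respectively ramified.

For $\chi\in\fs_0$ and $i<j$, define $\sn_{ij}$ and $\sfc_{ij}$ by the following table.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|c|c}
&\sn_{ij}&\sfc_{ij}\\\hline
f=0&\dfrac{1+y_{ij}}{1-q^{-1}y_{ij}}&\dfrac{1+q^{-1}y_{ij}}{1-y_{ij}}\\
f>0,\ \chi_i/\chi_j\text{ unramified}&\dfrac{\chi_j(-1)q^{f/2}x_j^{-f}}{1-q^{-1}y_{ij}}&\dfrac{\chi_j(-1)q^{f/2}x_j^{-f}}{1-y_{ij}}\\
f>0,\ \chi_i/\chi_j\text{ ramified}&\dfrac{\chi_j(-1)q^f(1-y_{ij})}{\lambda x_i^f}&\dfrac{\chi_j(-1)q^f(1-q^{-1}y_{ij})}{\lambda x_i^f}
\end{array}
\]

\begin{definition}
Put $\kappa=(1-q^{-1})^{-n}q^{\frac f2\binom n3}$. The Hironaka transform of $\Psi\in\HS$ is
\[
\cH\Psi(\chi)=\kappa\prod_{i<j}\sn_{ij}\cdot Z(\Psi,\chi),\qquad\chi\in\fs_0.
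\]
\end{definition}

For $f=0$ this is the transform $\cH_\epsilon$ of \cite{MW} with $\epsilon=(-1)^n$, the normalization in which their transfer factor is Jacquet's.

\subsection{The explicit formula}\label{ss:explicit}
In this subsection $f>0$. For integers $\alpha,\beta$ with $0\le\alpha-\beta\le f$, let $L(\alpha,\beta)$ be the set of Hermitian matrices, of any size, with all entries in $\fp_E^{\alpha+\beta}$ and diagonal entries in $\fp^\alpha$. By \eqref{eq:trace}, if $Y\in L(\alpha,\beta)$ and $z$ has entries in $\fp_E^k$, then $Y[z]\in L(\alpha+k,\beta+k)$.

A \emph{block of type $(\alpha,\alpha)$} is a $1\times1$ matrix of valuation $\alpha$. For $\alpha>\beta$, a \emph{block of type $(\alpha,\beta)$} is a $2\times2$ matrix $b\in L(\alpha,\beta)$ with $v(b_{11})=\alpha$ and $v_E(b_{12})=\alpha+\beta$. It is \emph{hyperbolic} if $\alpha-\beta=f$. A matrix $X$ is \emph{reduced} if it is block diagonal and both $\alpha$ and $\beta$ are nondecreasing along its blocks. For reduced $X$ put
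\[
\rho_i=v(d_i(X)),\qquad R_i=\rho_i-\rho_{i-1},\qquad\delta_i=R_{i+1}-R_i.
\]
Thus $R$ lists $\alpha$ for each $1\times1$ block and $\alpha,\beta$ for each $2\times2$ block. The sequences that occur are exactly those with $\delta_i\ge-f$ and $R_i\le R_{i+2}$; the $2\times2$ blocks begin where $\delta_i<0$.

For any $f$ and any $X\in S$, let $\Psi_X$ be the multiple of $\mathbf 1_{X[K]}$ with $\int\Psi_X\,d^\times X=1$. Put $Q=\sum_{w\in\fS_n}q_E^{-\ell(w)}$.

\begin{theorem}\label{thm:explicit}
Let $f>0$. Every $K$-orbit in $S$ contains a reduced matrix. If $X$ is reduced and $H=\{i:\delta_i=-f\}$, then
\[
\cH\Psi_X(\chi)=\frac\kappa Q\Big(\frac{1-q^{-2}}2\Big)^{|H|}\sum_w\left[p_\chi(X)\,\frac{\prod_{i<j}\sfc_{ij}}{\prod_{i\in H}(1-q^{-1}y_{i,i+1})}\right]_{\chi\to w\chi}.
\]
The sum is over the $w\in\fS_n$ such that $(w\chi)_i/(w\chi)_{i+1}$ is ramified whenever $\delta_i<f-1$.
\end{theorem}

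\section{Elementary properties of zeta integrals}\label{sec:elem}

\subsection{Rationality}
Put $\chi_A=\chi\circ\Nm$, a character of $\bT_A$, and let $V_n^\circ=\{d_1\cdots d_n\ne0\}$. The functional $Z(\cdot,\chi)$ is $N$-invariant and transforms under $\bT_A$ by $\chi_A^{-1}\delta_B^{1/2}$.

\begin{lemma}\label{lem:boundary}
There is an element $\zeta=\prod_k(t_k-c_k)$ of $\C[\bT_A]$, with $\Nm t_k\notin(\cO^\times)^n$, that maps $C_c^\infty(V_n)_N$ into $C_c^\infty(V_n^\circ)_N$. Consequently $Z(\varphi,\chi)$ is rational in $\chi$, with a denominator independent of $\varphi$.
\end{lemma}

\begin{proof}
Row and column reduction, together with the surjectivity of $\Tr\colon A\to F$, moves any matrix under $N$ to a matrix $X_0$ with at most one nonzero entry in each row and column. Hence $B$ has finitely many orbits. If $X_0\notin V_n^\circ$, it has a zero column or a nonzero off-diagonal entry. In either case it is fixed by some $t\in\bT_A$ with $\Nm t\notin(\cO^\times)^n$. Since $\bT_A$ is abelian, $t$ acts by a scalar on $C_c^\infty(X_0[B])_N$. Take one factor for each orbit and use the exactness of coinvariants. The last assertion follows because $Z(\varphi,\cdot)$ is regular for $\varphi\in C_c^\infty(V_n^\circ)$.
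\end{proof}

\subsection{The Bessel transform}\label{ss:bessel}
For $\chi$ off a proper closed subset, $\cZ_\chi\varphi(g)=Z(g\varphi,\chi)$ defines a $G_A$-map
\[
\cZ_\chi\colon C_c^\infty(S_n)\longrightarrow\Ind(\chi_A^{-1})
\]
to the normalized principal series. It is nonzero, hence surjective for generic $\chi$. Define
\[
Z^\natural(\varphi,\chi)=\prod_{i<j}\lambda_A^{-1}\gamma(\eta\chi_i/\chi_j)\cdot Z(\varphi,\chi),\qquad\cB(\varphi,\chi)=\int_NZ^\natural(w_0u\varphi,\chi)\,\theta(u)\,du.
\]
The last integral is the Jacquet integral. It is taken over any sufficiently large compact open subgroup, which may be chosen uniformly for $\chi$ in a connected component \cite[\S2]{CS}.

Say that two characters $\chi$ lie in the same \emph{class} if the restrictions of the $\chi_i\circ\Nm_{E/F}$ to $\cO_E^\times$ agree up to order. For example, $\fs_0$ is a class. For a class $\fs$, let $\varphi_\fs$ be the projection of $\varphi$ to the Bernstein components of $G_A$ that contain some $\Ind(\chi_A^{-1})$ with $\chi\in\fs$. The principal part of $\varphi$ is $\sum_\fs\varphi_\fs$, and $\varphi$ is \emph{principal} if it equals this sum. On $\fs$ we have $\cB(\varphi,\cdot)=\cB(\varphi_\fs,\cdot)$, and off $\fs$ we have $\cB(\varphi_\fs,\cdot)=0$. For $A=F\times F$ the projection can be computed from right translations alone.

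We use two facts from Bernstein's theory \cite{Ber}. First, parabolic induction respects the decomposition into components. Second, an element of the Hecke algebra that kills the generic members of a family of principal series kills every representation in the corresponding component. The second fact holds because the universal principal series is a projective generator of the component.

\subsection{Symmetries}
Let $w$ be the antidiagonal matrix with entries $w_{i,n+1-i}=(-1)^i$. It may replace $w_0$ in the definition of $\cB$. The involution $g^\iota=w(g^*)^{-1}w^{-1}$ preserves $w$, $N$ and $\theta$. For $\varphi\in C_c^\infty(S_n)$ and a character $\mu$ of $F^\times$, put
\[
\mu\varphi=(\mu\circ\det)\cdot\varphi,\qquad\check\varphi(X)=\eta(\det X)^{n-1}\varphi(X^{-1}[w]),\qquad\check\chi=(\chi_n^{-1},\dots,\chi_1^{-1}).
\]
The $k$-th \emph{shell} of a function is its restriction to $\{v(\det)=k\}$.

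\begin{lemma}\label{lem:sym}
Twisting, inversion $\varphi\mapsto\check\varphi$, and passage to a shell preserve matching and principal functions. Moreover $Z(\mu\varphi,\chi)=Z(\varphi,\mu\chi)$ and $Z(\check\varphi,\chi)=Z(\varphi,\check\chi)$, and the same identities hold for $\cB$.
\end{lemma}

\begin{proof}
The claims about twisting are immediate. A shell of $\varphi$ is a finite linear combination of unramified twists of $\varphi$. For inversion we have $(g\varphi)^\vee=g^\iota\check\varphi$. Also $X\mapsto X^{-1}[w]$ sends $a[u]$ to $\check a[u^\iota]$, where $\check a=(a_n^{-1},\dots,a_1^{-1})$. The claims follow from this and from $\prod_i\eta(\check a_i)^{n-i}=\eta(\det a)^{n-1}\prod_i\eta(a_i)^{n-i}$.
\end{proof}

A \emph{$\theta$-average} of $\varphi$ is a function $\operatorname{vol}(N_0)^{-1}\int_{N_0}\theta(u)\,u\varphi\,du$ with $N_0\subset N$ a compact open subgroup. It has the same $O$ and the same $\cB$ as $\varphi$.

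\begin{lemma}\label{lem:average}
For $n\ge2$, every $\varphi\in C_c^\infty(V_n)$ has a $\theta$-average that vanishes on $\{d_{n-1}=d_n=0\}$.
\end{lemma}

\begin{proof}
Let $A=E$ and $d_{n-1}(X)=d_n(X)=0$. If $X$ has a kernel vector with nonzero last coordinate, then $X$ is $N$-equivalent to $\diag(X',0)$ with $X'$ singular. So in every case the first $n-1$ columns of $X$ are dependent.

Stratify by the least $i<n$ such that the first $i$ columns are dependent. On each stratum there is a unique kernel vector $z(X)$ with $z_i=1$ and $z_j=0$ for $j>i$, and it depends continuously on $X$. The element $1+t\,z(X)\,{}^te_{i+1}$ of $N$ fixes $X$, and $\theta$ takes the value $\psi(\Tr t)$ on it. Hence a compactly supported function on the stratum has a vanishing $\theta$-average. Apply this to the strata in turn, beginning with the closed one.

For $A=F\times F$, either the first $n-1$ columns or the first $n-1$ rows are dependent. Apply the argument to columns and then to rows.
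\end{proof}

\section{Fourier transform and descent}\label{sec:fourier}

\subsection{Fourier transform preserves matching}
For $\varphi\in C_c^\infty(V_n)$ put
\[
\hat\varphi(X)=\lambda_A^{-\binom n2}\int_{V_n}\varphi(Y)\,\psi(\tr(X[w]\,Y))\,dY.
\]
Then $\widehat{g\varphi}=|\Nm\det g|^{-n}g^\iota\hat\varphi$. For $Y\in S_{n-1}$ and $s\in F$ put
\[
\varphi^\flat(Y,s)=\eta(\det Y)|\det Y|\int_{A^{n-1}}\varphi\begin{pmatrix}Y&Yu\\u^*Y&s+Y[u]\end{pmatrix}\psi(\epsilon\Tr u_{n-1})\,du.
\]
By definition, $O_\epsilon[\varphi^\flat(\cdot,s);a']=O_\epsilon[\varphi;(a',s)]$.

\begin{proposition}[Jacquet]\label{prop:inversion}
If $b_1\cdots b_{n-1}\ne0$, then, as an iterated integral,
\[
O_\epsilon[\hat\varphi;b]=\int\cdots\int O_\epsilon[\varphi;a]\,\psi\Big(\sum_ia_ib_{n+1-i}-\epsilon\sum_{i<n}\frac1{a_ib_{n-i}}\Big)\,da_n\cdots da_1.
\]
In particular, if $\Phi$ and $\Psi$ match, then $O[\hat\Phi;b]=O[\hat\Psi;b]$ for all such $b$.
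\end{proposition}

\begin{proof}
The case $n=1$ is the definition. For $n\ge2$ write $b=(t,b')$. For $Y\in V_{n-1}$ put
\[
\Theta(Y)=\Big(\frac{\eta(t)|t|}{\lambda_A}\Big)^{n-1}\int_{A^{n-1}}\Big(\iint\varphi\begin{pmatrix}Y&z\\z^*&c\end{pmatrix}\psi\big(t(Y[u]+\Tr z^*u+c)\big)dz\,dc\Big)\psi(-\epsilon\Tr u_{n-1})\,du.
\]
The inner integral is compactly supported in $(Y,u)$, so $\Theta\in C_c^\infty(V_{n-1})$. In the integral defining $O_\epsilon[\hat\varphi;b]$, conjugate the unipotent variable by $w$ and integrate first over its last row. This gives $O_\epsilon[\hat\varphi;b]=O_\epsilon[\hat\Theta;b']$.

For invertible $Y$, apply \eqref{eq:weil} to the form $tY$. The resulting phase is
\[
tc-(tY)^{-1}[tz-\epsilon e_{n-1}]=t(c-Y^{-1}[z])+\epsilon\Tr(Y^{-1}z)_{n-1}-\epsilon t^{-1}(Y^{-1})_{n-1,n-1}.
\]
Substituting $z=Yu$ and $c=s+Y[u]$, we obtain
\[
\Theta(Y)=\psi\big(-\epsilon t^{-1}(Y^{-1})_{n-1,n-1}\big)\int\varphi^\flat(Y,s)\psi(ts)\,ds.
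\]
On the orbit of $a'$ we have $(Y^{-1})_{n-1,n-1}=1/a_{n-1}$. Hence
\[
O_\epsilon[\Theta;a']=\psi\Big(-\frac\epsilon{ta_{n-1}}\Big)\int O_\epsilon[\varphi;(a',s)]\psi(ts)\,ds,
\]
and we conclude by induction.
\end{proof}

For $f=0$ the next identity contains the functional equations of Godement--Jacquet and of Hironaka that are used in \cite{MW}.

\begin{proposition}\label{prop:FE}
For $\varphi\in C_c^\infty(V_n)$ we have $Z(\hat\varphi,\check\chi\ab^{\frac{n+1}2})=\prod_i\gamma(\chi_i)\cdot Z(\varphi,\chi\ab^{\frac{n-1}2})$.
\end{proposition}

\begin{proof}
As functionals of $\varphi$, both sides are $N$-invariant and transform under $\bT_A$ by the same character. By Lemma~\ref{lem:boundary} we may assume $\varphi\in C_c^\infty(V_n^\circ)$. Then $O_0[\varphi;a]$ is a finite sum of products $\prod\phi_i(a_i)$ with $\phi_i\in C_c^\infty(F^\times)$. By Proposition~\ref{prop:inversion}, $O_0[\hat\varphi;b]$ is the corresponding sum of the products $\prod\hat\phi_i(b_{n+1-i})$. Now use \eqref{eq:Z} and the definition of $\gamma$.
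\end{proof}

\subsection{Descent}

\begin{proposition}\label{prop:descent}
Let $n\ge2$, $\varphi\in C_c^\infty(S_n)$, and let $\mu$ be a character of $F^\times$. Put $\varphi_1=\mu\ab^{-(n+1)/2}\varphi$. There is $\varphi^\downarrow\in C_c^\infty(S_{n-1})$ with the following properties.
\begin{enumerate}
\item $O[\hat\varphi_1;(a',a_n)]=O[\varphi^\downarrow;a']$ whenever $a'$ is invertible and $|a_n\det a'|$ is smaller than a constant depending only on $\varphi_1$. This includes $a_n=0$.
\item If $\chi_n=\mu$, then $\cB(\varphi,\chi)=\cB(\varphi^\downarrow,\chi^\downarrow)$, where $\chi^\downarrow=(\chi_n/\chi_{n-1},\dots,\chi_n/\chi_1)\ab^{(n-2)/2}$.
\item If $\varphi$ is principal, so is $\varphi^\downarrow$.
\end{enumerate}
\end{proposition}

\begin{proof}
After twisting we may assume $\mu=\ab^{(n+1)/2}$, so that $\varphi_1=\varphi$. By Lemma~\ref{lem:average} we may replace $\varphi$ by a $\theta$-average such that $\hat\varphi$ vanishes on $\{d_{n-1}=d_n=0\}$. Then $\max(|d_{n-1}|,|d_n|)\ge\varepsilon$ on the support of $\hat\varphi$, for some $\varepsilon>0$. Hence $\varphi^\downarrow=\hat\varphi^\flat(\cdot,0)$, formed with $\epsilon=1$, has compact support in $S_{n-1}$.

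(1) The identity holds for $a_n=0$. Let $a=(a',a_n)$ with $|\det a|<\varepsilon$. If $|\det a'|<\varepsilon$, both sides vanish. Otherwise $|a_n|\le|\det a|/\varepsilon$. The matrices $a[u]$ and $(a',0)[u]$ differ only by $a_n$ in the last diagonal entry. So the claim follows from the uniform local constancy of $\hat\varphi$.

(2) For any $\phi\in C_c^\infty(S_n)$, let $\pr\phi\in C_c^\infty(V_{n-1})$ be its integral over the last row and column. Put $\chi'=(\eta\chi_i/\chi_n)_{i<n}$. Since $\xi_n=1$,
\begin{equation}\label{eq:pr}
Z(\phi,\chi)=Z(\pr\phi,\chi'\ab^{\frac{n-2}2}),\qquad\widehat{\pr\phi}(Y)=\lambda_A^{n-1}\hat\phi(\diag(0,Y)).
\end{equation}
Proposition~\ref{prop:FE} in rank $n-1$ therefore gives
\[
Z^\natural(\phi,\chi)=Z^\natural\big(\hat\phi(\diag(0,\cdot)),\check\chi'\ab^{n/2}\big).
\]
Take $\phi=wu\varphi$, for which $\hat\phi(\diag(0,Y))=\hat\varphi(\diag(Y[w],0)[u^\iota])$, and integrate against $\theta(u)$. The last column of $u^\iota$ produces the function $\eta\ab^{-1}\varphi^\downarrow$. The remaining variables produce the Jacquet integral in rank $n-1$. Since $\eta\ab^{-1}\check\chi'\ab^{n/2}=\chi^\downarrow$, this proves (2).

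(3) The function $\hat\varphi$ is principal and vanishes on matrices of rank at most $n-2$. Its restriction to matrices of rank $n-1$ is thus a principal vector of the representation parabolically induced from $C_c^\infty(S_{n-1})\otimes1$. Hence each function $Y\mapsto\hat\varphi(\diag(Y,0)[g])$ is principal. Up to a twist, $\varphi^\downarrow$ is a finite linear combination of these.
\end{proof}

\begin{corollary}\label{cor:bessel}
The function $\cB(\varphi,\cdot)$ is regular, and matching functions have the same $\cB$. The function
\[
\cB^+(\varphi,\chi)=\prod_{i<j}\chi_j(-1)\cdot\cB(\varphi,\chi)
\]
is $\fS_n$-invariant.
\end{corollary}

\begin{proof}
For $n=1$, $\cB$ is the Mellin transform. We may assume that the functions are supported on one shell, say $v(\det)=m$. Then $\cB$ is homogeneous under unramified twists. If $\Phi$ and $\Psi$ match, so do $\Phi^\downarrow$ and $\Psi^\downarrow$, by Propositions~\ref{prop:inversion} and~\ref{prop:descent}(1). The first two assertions follow by induction from Proposition~\ref{prop:descent}(2).

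It remains to show that interchanging $\chi_i$ and $\chi_{i+1}$ multiplies $\cB$ by $\chi_i\chi_{i+1}(-1)$. For $n=2$ the two propositions give
\[
\cB(\varphi,\chi)=\int\Big(\iint O[\varphi;a]\,\frac{\chi_2(a_1a_2)}{|a_1a_2|^{3/2}}\,\psi\Big(a_2b-\frac1{a_1b}\Big)da_2\,da_1\Big)\frac{\chi_2}{\chi_1}(b)\,\frac{db}{|b|}.
\]
The integral over $a_2$ is the function $\Theta(a_1)$ above, formed from $\varphi_1$ with $t=b$. It is bounded with bounded support, locally uniformly in $b$. So $\cB=\sum_k\sum_lI_{k,l}$, where $I_{k,l}$ is the integral over the compact region $v(b)=k$, $v(a_1)=l$. The substitution $b\mapsto-1/(a_1a_2b)$ gives
\[
I_{k,l}(\chi_1,\chi_2)=\chi_1\chi_2(-1)\,I_{-m-k,l}(\chi_2,\chi_1),
\]
which settles $n=2$. For $n\ge3$, the cases $i\le n-2$ follow by descent. The case $i=n-1$ reduces to $i=1$ by inversion.
\end{proof}

\section{Multipliers and transfer at arbitrary level}\label{sec:mult}

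For a character $\mu$ and $j\in\Z$, define an operator on $C_c^\infty(S_n)$ by
\[
D_j^\mu\varphi(X)=\lambda_A^{-\binom n2}\int_{v(\det XY^{-1})=j}\eta(\det Y)^{n-1}\,(\mu\ab^{\frac{n-1}2})(\det XY^{-1})\,\psi(\tr XY^{-1})\,\varphi(Y)\,d^\times Y.
\]
Put $\check D_j^\mu\varphi=(D_j^\mu\check\varphi)^\vee$. Both operators commute with $G_A$. If $\varphi$ is supported on the $k$-th shell, then
\begin{equation}\label{eq:shell}
D_j^\mu\varphi\ \text{ is the $(k+j)$-th shell of }\ \mu\ab^{\frac{n-1}2}\big(\mu\ab^{-\frac{n+1}2}\check\varphi\big)^\wedge.
\end{equation}
Hence they preserve matching.

Write $T^v$ for the character $t\mapsto T^{v(t)}$. Apply Proposition~\ref{prop:FE} to \eqref{eq:shell} at $\chi T^v$, with $\chi$ in the domain of convergence and $|T|$ small, and compare powers of $T$. This gives
\begin{equation}\label{eq:eigen}
\sum_jT^jZ(D_j^\mu\varphi,\chi)=\prod_i\Gamma(\mu\chi_iT^v)\cdot Z(\varphi,\chi),
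\end{equation}
where the product is expanded at $T=0$. For $\check D_j^\mu$ one replaces $\chi_i$ by $\chi_i^{-1}$ in the product. By equivariance the same holds for $\cZ_\chi$ and $\cB$. The eigenvalues do not depend on $A$.

For both choices of $A$, put
\[
C_m^\mu=\sum_jD_{m-j}^{\omega\mu}D_j^\mu,\qquad\check C_m^\mu=\sum_j\check D_{m-j}^{\omega\mu}\check D_j^\mu.
\]

\begin{lemma}\label{lem:hecke}
Let $J=1+\vp^kM_n(\cO_A)$ with $k$ large. On $J$-fixed functions, $D_j^\mu$ and $\check D_j^\mu$ vanish for all sufficiently negative $j$, so the sums above are finite. On these functions, $C_m^\mu$ and $\check C_m^\mu$ act as bi-$J$-invariant elements of the Hecke algebra of $G$ if $A=E$, and as right convolutions if $A=F\times F$.
\end{lemma}

\begin{proof}
Twisting reduces us to $\mu=1$. For $A=F\times F$, the operators $D_j$ and $\check D_j$ are right convolutions with multiples of $\psi(\tr g^{\pm1})$ restricted to a shell. Averaging over $J$ confines $g^{\pm1}$ to $\vp^{-k}M_n(\cO)$, which proves both claims.

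Let $A=E$ and $k>f$. By inversion it suffices to prove the first claim for $D_j$ and the second for $\check C_m$.

Consider the Hermitian form $h(g,g')=\tr(g^*Xg'Y^{-1})$ on $M_n(E)$. We show that $\int_J\psi(h(g,g))\,dg\ne0$ forces an upper bound on $|\det XY^{-1}|$; this gives the first claim. Let $L=\vp^kM_n(\cO_E)$, and let $L^\perp$ be its dual for $\psi\circ\Tr\circ h$. Since $\vp^f\in\Tr\cO_E$, we have $\psi(h(g',g'))=1$ for $g'\in\vp^f(L\cap L^\perp)$. Translation by such a $g'$ multiplies the integral by $\psi(\Tr h(1,g'))$. So a nonzero integral requires $1\in\vp^{-f}(L+L^\perp)$. Then $\vp^{-f}L^\perp$ contains some $g_0\in K$. This says that $Xg_0Y^{-1}$ has bounded entries, and we take determinants.

For the second claim let $\phi$ be the uniform probability density on $J$, and put $\hat\phi(g)=\int\phi(z)\psi(\Tr\tr z^*g)\,dz$. Write $\varphi(X)=\int\varphi'(Y)\psi(-\tr XY)\,dY$ with $\varphi'\in C_c^\infty(V_n)$. The form $g\mapsto\tr(X[g]Y)$ has determinant $(\det XY)^n$. So \eqref{eq:weil} gives
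\[
\int\hat\phi(g)\varphi(X[g])\,dg=\lambda^{-n^2}\int\varphi'(Y)\,\frac{\omega(\det XY)^n}{|\det XY|^n}\int\phi(z)\,\psi\big(\tr(X^{-1}\cdot Y^{-1}[z^*])\big)\,dz\,dY.
\]
On each shell of $Y$ we may drop the average over $z$, because $\varphi'$ is $J$-invariant. Replacing $Y$ by $Y^{-1}$, we obtain the sum over the shells of $Y$ of
\[
\lambda^{-n^2}\int\omega(\det XY)^n\,\psi(\tr YX^{-1})\int|\det Y'X^{-1}|^n\,\psi(\tr Y'Y^{-1})\,\varphi(Y')\,d^\times Y'\,d^\times Y.
\]
The part with $v(\det Y'X^{-1})=m$ is a nonzero constant multiple of $\check C_m^1\varphi(X)$. On the left it corresponds to the restriction of $\hat\phi$ to $\{v(\Nm\det g)=m\}$, which lies in the Hecke algebra.
\end{proof}

\begin{proposition}\label{prop:generation}
Let $\fs$ be a class. Choose $\mu$ so that, for $\chi\in\fs$, some $(\mu\chi_i)\circ\Nm_{E/F}$ is unramified. For every $m_0$ there are finitely many polynomials $Q_m$ in the operators $C_l^\mu$ and $\check C_l^{\mu^{-1}}$, independent of $A$, such that
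\[
\varphi=\sum_{m\ge m_0}Q_mC_m^\mu\varphi\qquad\text{whenever }\varphi=\varphi_\fs.
\]
\end{proposition}

\begin{proof}
Let $z_1,\dots,z_k$ be the values at $\pi$ of those $(\mu\chi_i)\circ\Nm_{E/F}$ that are unramified, and put $d=v(\Nm\pi)$. If $\xi$ has conductor exponent $c>0$, then $\Gamma(\xi T^v)=\Gamma(\xi)T^{-c}$ and $\Gamma(\xi)\Gamma(\xi^{-1})=\xi(-1)q^{-c}$. Together with \eqref{eq:tate} and \eqref{eq:eigen}, this shows that the eigenvalues of $C_l^\mu$ and of $\check C_l^{\mu^{-1}}$ on $\fs$ have the generating series
\[
u(\chi)\,T^{-e}\prod_{i=1}^k\frac{1-q_Ez_iT^d}{1-z_iT^d},\qquad\check u(\chi)\,T^{-e}\prod_{i=1}^k\frac{1-q_Ez_i^{-1}T^d}{1-z_i^{-1}T^d}.
\]
Here $e$ is constant on $\fs$, and $u\check u$ is a nonzero constant.

The algebra generated by the eigenvalues therefore contains $u^{\pm1}$ and the coefficients of the two products. Taking logarithms, as in \cite{MW}, we see that it contains all power sums of the $z_i$ and of the $z_i^{-1}$. So it contains $\C[z_1^{\pm1},\dots,z_k^{\pm1}]^{\fS_k}$.

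At any point of $(\C^\times)^k$ the first product has a pole at $T^d=z_i^{-1}$, where $|z_i|$ is minimal. Hence its coefficients beyond any given degree have no common zero. By the Nullstellensatz we can choose the $Q_m$ so that $\mathcal R=1-\sum Q_mC_m^\mu$ has eigenvalue $0$ on all of $\fs$.

By Lemma~\ref{lem:hecke}, $\mathcal R$ acts on $J$-fixed functions as an element $h$ of the Hecke algebra of $G$, respectively $G'$. Since $\cZ_\chi$ is surjective for generic $\chi\in\fs$, the element $h$ kills the generic principal series in the corresponding components. It therefore kills every representation in those components, and $\mathcal R\varphi=0$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\fs$ and $\mu$ be as above. Let $\cV_0\subset\cV$ be spaces of functions of class $\fs$, or of pairs $(\Phi,\Psi)$ of such functions, stable under all the operators $D$ and $\check D$. Suppose that for each $\varphi\in\cV$ both $D_j^\mu\varphi$ and $D_j^{\omega\mu}\varphi$ lie in $\cV_0$ for large $j$. Then $\cV=\cV_0$.
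\end{corollary}

\begin{proof}
Choose $j_1$ such that $D_j^\mu\varphi\in\cV_0$ for $j\ge j_1$. The terms of $C_m^\mu\varphi$ with $j\ge j_1$ lie in $\cV_0$. Only finitely many $D_j^\mu\varphi$ with $j<j_1$ are nonzero, and the corresponding terms lie in $\cV_0$ once $m$ is large. Now apply Proposition~\ref{prop:generation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
By Corollary~\ref{cor:bessel}, it remains to show that principal functions with equal $\cB$ match. We use induction on $n$; the case $n=1$ is Mellin inversion.

Fix a class $\fs$. Let $\cV$ be the space of pairs of class $\fs$ with equal $\cB$, and let $\cV_0$ be the subspace of matching pairs. Both are stable under $D$ and $\check D$. Let $(\Phi,\Psi)\in\cV$, and let $\mu$ be any character. We claim that $D_j^\mu\Phi$ and $D_j^\mu\Psi$ match for large $j$.

By Lemma~\ref{lem:sym} we may assume that the pair is supported on one shell. Apply Proposition~\ref{prop:descent} to $\check\Phi$ and $\check\Psi$, with the character $\mu$. The descents are principal and have equal $\cB$, so they match by induction. By part (1) of that proposition, the Fourier transforms in \eqref{eq:shell} have equal orbital integrals whenever $|\det a|$ is small. This is the claim, and Corollary~\ref{cor:criterion} gives $\cV=\cV_0$.
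\end{proof}

\section{Spherical functions on Hermitian matrices}\label{sec:herm}

In this section $A=E$. For $\chi\in\fs_0$ of type $r$, put
\[
\Delta(\chi)=q^{-fr(n-r)}\prod_{\chi_i/\chi_j\text{ unramified}}(1-q^{-1}y_{ij}).
\]
The product is over all ordered pairs $(i,j)$, including $i=j$.

\subsection{Reduction to an Iwahori average}
Let $I\subset K$ be the upper triangular Iwahori subgroup. Put $J_X(\chi)=\int_Ip_\chi(X[k])\,dk$, where $I$ has volume one.

\begin{proposition}\label{prop:casselman}
For $\Psi\in\HS$ and $\chi\in\fs_0$ we have $\cB^+(\Psi^\circ,\chi)=\Delta(\chi)\,\cH\Psi(\chi)$. For every $X\in S$,
\begin{equation}\label{eq:cass}
\cH\Psi_X(\chi)=\frac\kappa Q\sum_{w\in\fS_n}\Big[J_X(\chi)\prod_{i<j}\sfc_{ij}\Big]_{\chi\to w\chi}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi_K\in\Ind(\chi_E^{-1})$ be the spherical vector with $\phi_K(1)=1$, and put $z_{ij}=(\chi_i/\chi_j)(\Nm\pi)$. The character $u\mapsto\theta(\tau u\tau^{-1})$ is unramified. We have $\delta_B(\tau)=q^{f\binom{n+1}3}$ and $\operatorname{vol}N(\cO_E)=q^{-\frac f2\binom n2}$. So the Casselman--Shalika formula \cite{CS} gives
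\[
\int_N\phi_K(w_0u\tau)\theta(u)\,du=q^{\frac f2\binom n3}\prod_{i<j}x_i^{-f}(1-q_E^{-1}z_{ij}^{-1}).
\]
Let $W_\chi$ be the Whittaker functional with $W_\chi(\tau\phi_K)=1$, and put $\cZ'_\chi=\kappa\prod_{i<j}\sn_{ij}\cdot\cZ_\chi$. Inserting \eqref{eq:tate} in the definition of $\cB^+$, we find
\begin{equation}\label{eq:BW}
\cB^+(\varphi,\chi)=\Delta(\chi)\,W_\chi(\cZ'_\chi\varphi)\qquad(\varphi\in C_c^\infty(S)).
\end{equation}
Since $\cZ'_\chi\Psi=\cH\Psi(\chi)\phi_K$, the first assertion follows.

For generic $\chi$, let $\mathcal M_w\colon\Ind(\chi_E^{-1})\to\Ind((w\chi)_E^{-1})$ be the isomorphism preserving $\phi_K$. By uniqueness of Whittaker functionals, $W_{w\chi}\mathcal M_w=W_\chi$. So \eqref{eq:BW} and the symmetry of $\cB^+$ imply $\mathcal M_w\cZ'_\chi=\cZ'_{w\chi}$. For an $I$-fixed vector $\phi$, Casselman's expansion of the spherical projection \cite[\S\S3--4]{Cas} is
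\[
\int_K\phi(k)\,dk=\frac1Q\sum_w\Big[\prod_{i<j}\frac{1-q_E^{-1}z_{ij}}{1-z_{ij}}\Big]_{\chi\to w\chi}(\mathcal M_w\phi)(1).
\]
Take for $\phi$ the image under $\cZ'_\chi$ of the normalized characteristic function of $X[I]$. Since $\sfc_{ij}=\sn_{ij}(1-q_E^{-1}z_{ij})/(1-z_{ij})$, this gives \eqref{eq:cass}.
\end{proof}

Suppose $f=0$. Every orbit contains a unique $X=\vp^R$ with $R$ nondecreasing \cite{Jb}. The entries of $\wedge^iX$ are divisible by $d_i(X)$, so each $v(d_i)$ is constant on $X[I]$. Thus $J_X=p_\chi(X)$, and \eqref{eq:cass} is a nonzero multiple of $P_{(R_n,\dots,R_1)}(x;-q^{-1})$. This recovers Hironaka's formula and shows that $\cH$ is an isomorphism. \emph{For the rest of the section we assume $f>0$.}

\subsection{Reduced matrices}

\begin{lemma}\label{lem:reduced}
Every $K$-orbit in $S$ contains a reduced matrix.
\end{lemma}

\begin{proof}
We first split $X$ into blocks. If a diagonal entry has minimal $v_E$ among all entries, it splits off. Otherwise a $2\times2$ matrix $b$ splits off, and we choose its basis so that $v(b_{11})$ is minimal. By \eqref{eq:trace}, $b$ is then a block or splits further.

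Choose a splitting that minimizes the sum of $\alpha-\beta$ over the blocks. We claim that its types are totally ordered. If not, there are blocks $b$ and $b'$ with $\alpha>\alpha'$ and $\beta<\beta'$, and $b$ has size $2$. Up to a change of basis, inversion takes a block of type $(\alpha,\beta)$ to one of type $(-\beta,-\alpha)$. So we may assume $\alpha+\beta\le\alpha'+\beta'$.

Add the first basis vector of $b'$ to that of $b$. The new $2\times2$ matrix $\tilde b$ has $v(\tilde b_{11})=\alpha'$, and its other entries are unchanged. It is a block of type $(\alpha',\alpha+\beta-\alpha')$, or it is diagonalizable. Either way its contribution to the sum decreases. It still splits off, with complement $b'-(\tilde b^{-1})_{11}\,z^*z$, where $z$ is the first row of $b'$. Since $v((\tilde b^{-1})_{11})\ge-\beta$, the entries of the correction have $v_E\ge2(\alpha'+\beta'-\beta)>2\alpha'$. So the complement is again a block of type $(\alpha',\beta')$, contradicting minimality.
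\end{proof}

\begin{lemma}\label{lem:minors}
Let $X$ be reduced, $k\in K$ and $1\le i<n$.
\begin{enumerate}
\item We have $v(d_i(X[k]))\ge\rho_i$, with equality if $k\in I$ and $\delta_i>-f$.
\item We have $\omega(d_i(X[k]))=\omega(d_i(X))$ in each of the following cases:
\begin{enumerate}
\item $k\in I$ and $\delta_i\ge f-1$;
\item $v(d_i(X[k]))=\rho_i$, $\delta_i\ge f$, and the block beginning at $i+1$ is not hyperbolic.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $d_i(X[k])=(\wedge^iX)[z]$ for an integral vector $z$. If $k\in I$, then $z$ is congruent modulo $\fp_E$ to a unit multiple of $e_1\wedge\dots\wedge e_i$. The elementary divisors of $X$ have valuations $\alpha+\beta$, in nondecreasing order along the blocks. So if $i$ ends a block, then $\wedge^iX\in L(\rho_i,\rho_i)$.

Suppose that $i$ begins a $2\times2$ block of type $(\alpha,\beta)$. We claim that $\wedge^iX\in L(\rho_i,\rho_i-\alpha+\beta)$. The bound on general entries again comes from the elementary divisors. For the diagonal entries write $X=\diag(X_1,X_2)$, with $X_1$ of size $i-1$. Then $X_1^{-1}\in L(-\beta,-\alpha)$ and $X_2\in L(\alpha,\beta)$. A principal $i$-minor of $X$ is the product of $\det X_1$, a principal $m$-minor of $X_1^{-1}$, and a principal $(m+1)$-minor of $X_2$. These two minors have valuations at least $-m(\alpha+\beta)/2$ and $(m+1)(\alpha+\beta)/2$. The one of odd size has a diagonal entry as a factor, and so gains a further $(\alpha-\beta)/2$. The total is at least $\rho_{i-1}+\alpha=\rho_i$, as claimed.

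This proves the inequality. For the equality, note that if $Y\in L(a,b)$ and $a-b<f$, then $Y[z]$ modulo $\fp^{a+1}$ depends only on $z$ modulo $\fp_E$, by \eqref{eq:trace}.

(2) Here $i$ ends a block. Write $X=\diag(X_1,X_2)$ with $X_1$ of size $i$, and let $(\alpha',\beta')$ be the type of the next block. In both cases the upper left $i\times i$ corner of $k$ is invertible over $\cO_E$. In case (b) this holds because $\beta'>\alpha'-f\ge R_i$, so that only the first entry of $\wedge^iX$ has $v_E=2\rho_i$. Hence $d_i(X[k])$ is a norm times $\det(X_1+Y)$, with $Y\in L(\alpha,\beta)$. Here $(\alpha,\beta)=(\alpha'+1,\beta'+1)$ in case (a), and $(\alpha,\beta)=(\alpha',\beta')$ in case (b). In both cases the types $(\alpha_l,\beta_l)$ of the blocks of $X_1$ satisfy
\[
\alpha_l\le\alpha,\qquad\beta_l<\beta,\qquad\alpha-\beta_l\ge f.
\]
We show by induction on the number of blocks that these conditions imply $\omega(\det(X_1+Y))=\omega(\det X_1)$.

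Let $b$ be the first block and $y$ the corresponding corner of $Y$. Then $(b+y)^{-1}\in L(-\beta_1,-\alpha_1)$. Eliminating this corner changes the rest of $Y$ by an element of $L(\alpha+\beta-\beta_1,\alpha+\beta-\alpha_1)\subset L(\alpha,\beta)$. So it suffices to compare $\det(b+y)$ with $\det b$.

If $b$ has size $1$, their ratio lies in $1+\fp^f$. If $b$ has size $2$, put $e=\alpha_1-\beta_1$ and $u=1+y_{12}/b_{12}$. Then $v_E(u-1)>\alpha-\alpha_1\ge f-e$, so $\Nm u$ is a unit congruent to $1$ modulo $\fp^{f-e}$. Therefore
\[
\frac{-\det(b+y)}{\Nm(b_{12}u)}=1-\frac{(b_{11}+y_{11})(b_{22}+y_{22})}{\Nm(b_{12}u)}\equiv1-\frac{b_{11}b_{22}}{\Nm b_{12}}=\frac{-\det b}{\Nm b_{12}}\pmod{\fp^f}.
\]
Both sides are units, so $\omega$ takes the same value on them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}
The character $\xi_i$, for $i<n$, is ramified exactly when $\chi_i/\chi_{i+1}$ is unramified. We claim that $J_X(\chi)=0$ if $\xi_i$ is ramified for some $i$ with $\delta_i<f-1$, and that otherwise
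\begin{equation}\label{eq:J}
J_X(\chi)=p_\chi(X)\prod_{i\in H}\frac{1-q^{-1}}{1-y_{i,i+1}}.
\end{equation}
By Lemma~\ref{lem:minors}, $\xi_i(d_i)$ is constant on $X[I]$ if $\delta_i\ge f-1$, and also if $\delta_i>-f$ and $\xi_i$ is unramified. So is $\xi_n(d_n)$.

Let $\delta_i<f-1$. Then $\delta_{i\pm1}>-f$, so $v(d_{i\pm1})$ is constant on $X[I]$. For $X'\in X[I]$, let $Y$ be the $2\times2$ Schur complement of $X'$ in the positions $i,i+1$. By Lemma~\ref{lem:minors}(1), $v(\det Y)=R_i+R_{i+1}$, and $Y[z]\in\fp^{R_i}$ for every integral vector $z$. Average over the lower unipotent elements of $I$ whose only off-diagonal entry is $t\in\fp_E$ in position $(i+1,i)$. This changes only $d_i$, which becomes
\[
d_{i-1}(X')\,F(t),\qquad F(t)=Y_{11}+\Tr(Y_{12}t)+Y_{22}\Nm t.
\]

Suppose $\delta_i=-f$. Then $v_E(Y_{12})=2R_i-f$. In an $\cO$-basis of $\fp_E$, the function $\vp^{-R_i}F$ is an integral polynomial, and by \eqref{eq:trace} its reduction is affine and nonconstant. By Hensel's lemma $F$ is equidistributed on $\fp^{R_i}$. So the average of $\xi_i(d_i)$ is $0$ if $\xi_i$ is ramified, and is $\xi_i(d_i(X))(1-q^{-1})/(1-y_{i,i+1})$ otherwise. This does not depend on $X'$.

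Suppose $-f<\delta_i<f-1$. Then $v(F)=R_i$ on $\fp_E$, and we must show that the average $J_0$ of $\omega\circ F$ vanishes. Apply \eqref{eq:cass} in rank $2$ to $Y$, with both characters unramified. It shows that $\cH\Psi_Y$ is a nonzero constant times
\[
J_0\,\frac{x_1^ax_2^b-x_2^ax_1^b}{x_2-x_1},\qquad a=R_i,\quad b=R_{i+1}-f+1<a.
\]
The fraction contains the monomial $x_1^bx_2^{a-1}$. On the other hand $v(d_1)\ge a$ on $Y[K]$. So, by its definition, $\cH\Psi_Y$ involves only powers of $x_1$ with exponent at least $a$. Hence $J_0=0$. This proves the claim.

Now insert \eqref{eq:J} in \eqref{eq:cass}. Let $i\in H$. Then $\delta_{i\pm1}\ge f$, so the set of contributing $w$ is stable under interchanging the positions $i$ and $i+1$. Also $-a_{i+1}\in\vp^{-f}a_i\Nm\cO_E^\times$, whence
\[
\chi_i(a_i)\chi_{i+1}(-a_{i+1})\,x_i^{-f}=(\chi_i\chi_{i+1})(\vp^{-f}a_i).
\]
It follows that $p_\chi(X)\prod\sfc/(1-q^{-1}y_{i,i+1})$ is invariant under this interchange. The remaining factor is $(1-q^{-1})(1-q^{-1}y)/(1-y)$ with $y=y_{i,i+1}$. Its average under $y\mapsto y^{-1}$ is $(1-q^{-2})/2$. This gives the formula. \qed

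\subsection{Bijectivity}

\begin{proposition}\label{prop:iso}
The transform $\cH$ is an isomorphism from $\HS$ onto $\Lambda$.
\end{proposition}

\begin{proof}
The function in Theorem~\ref{thm:explicit} is symmetric. Its only possible poles are simple and lie along the divisors $\chi_i=\chi_j$, so they cancel. Thus $\cH\HS\subset\Lambda$.

\emph{Step 1: injectivity.} We show by induction on $n$ that a $K$-invariant function in $C_c^\infty(V_n)$ with $Z=0$ is zero. The case $n=1$ is clear. Separating shells, we may assume that the function lies in $\HS$. Let $\cV$ be the space of $\Psi\in\HS$ with $Z(\Psi,\cdot)=0$. It is the kernel of $\cH$, since $Z(\Psi,\cdot)$ always vanishes off $\fs_0$.

For $\Psi\in\cV$, equation \eqref{eq:pr} and induction give $\pr\Psi=0$. Hence $\hat\Psi$, being $K$-invariant, vanishes on all singular matrices. It therefore vanishes on all shells of large valuation. The space $\cV$ is stable under inversion, under shells, and under twists by $\omega$ and by unramified characters. So \eqref{eq:shell} shows that $D_j^1\Psi=D_j^\omega\Psi=0$ for large $j$. Corollary~\ref{cor:criterion}, with $\cV_0=0$, gives $\cV=0$.

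\emph{Step 2: triangularity.} For $\sigma\in\{\pm\}^n$, consider the component of $\fs_0$ on which $\chi_i$ is unramified exactly when $\sigma_i=+$. Put
\[
x_\sigma=\prod_{i<j,\ \sigma_i=\sigma_j}x_j^{-f}\prod_{i<j,\ \sigma_i\ne\sigma_j}x_i^{-f}.
\]
For $P\in\Lambda$, let $P[\sigma,R]$ be the coefficient of $x_\sigma x^R$ on this component. Write $R'\succeq R$ if the partial sums of $R'$ are at least those of $R$ and the totals agree.

The product $\prod\sn_{ij}$ is a nonzero constant times $x_\sigma$ times a power series in the $y_{i,i+1}$ with constant term $1$. Let $X$ be reduced, with sequence $R$. By Lemma~\ref{lem:minors}(1), $\cH\Psi_X[\sigma,R']=0$ unless $R'\succeq R$. Moreover $\cH\Psi_X[\sigma,R]$ is a nonzero constant, depending only on $(\sigma,R)$, times
\begin{equation}\label{eq:lead}
\int_{K_X}\prod_i\xi_i(d_i(X[k]))\Big|_{x_1=\dots=x_n=1}dk,\qquad K_X=\{k\in K:v(d_i(X[k]))=\rho_i\text{ for all }i\}.
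\end{equation}

\emph{Step 3: indexing a basis.} The ring $\Lambda$ has a basis of monomial symmetric functions. Each is given by a type $r$ and nondecreasing exponent sequences $m^+$ and $m^-$, of lengths $n_+=r$ and $n_-=n-r$. Arrange the numbers
\[
m_p^\pm+2f(p-1)+fn_\mp
\]
in order as $t_1\le\dots\le t_n$. Let $\sigma_i$ be the sign from which $t_i$ comes, and put $R_i=t_i-f(i-1)$. Then $x_\sigma x^R$ is one of the monomials of the basis element. So $P[\sigma,R]$ is the coefficient of that element in $P$.

Numbers of the same sign differ by at least $2f$. Hence $\delta_i\ge-f$ and $R_i\le R_{i+2}$, and $\sigma_i=\sigma_{i+1}$ implies $\delta_i\ge f$. In particular $R$ is the sequence of a reduced matrix, and the signs alternate within each block. A tie $t_i=t_{i+1}$ corresponds to a hyperbolic block. We break it so that $\sigma_i\ne\sigma_{i-1}$, or so that $\sigma_1=-$ if $i=1$. With this rule, a basis element is determined by $R$ and its signs on the non-hyperbolic blocks.

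\emph{Step 4: surjectivity.} Let $(\sigma,R)$ index a basis element, and let $X=\diag(b_l)$ be reduced with sequence $R$. If $\xi_i$ is ramified and $i<n$, then $\sigma_i=\sigma_{i+1}$, so Lemma~\ref{lem:minors}(2b) applies. Hence \eqref{eq:lead} is a nonzero constant times
\[
\operatorname{vol}(K_X)\prod_l\omega(\det b_l)^{\epsilon_l}.
\]
Here $\chi_i\omega^{n-i}=\omega^{\epsilon_l}$ on $\cO^\times$ for $i$ in the $l$-th block, and $\operatorname{vol}(K_X)>0$.

On a hyperbolic block, $\omega(\det b_l)=\omega(-1)$. On the other blocks $\omega(\det b_l)$ can be prescribed freely. Indeed, in size $2$ the quotient $-\det b/\Nm b_{12}$ runs through $1+\fp^{\alpha-\beta}$, and $\alpha-\beta<f$. Distinct basis elements with the same $R$ give distinct characters of these free signs. By the linear independence of characters, each basis element lies in the image of $\cH$ modulo basis elements with $R'\succ R$. There are only finitely many of these, because $t'$ is nondecreasing, has fixed total, and satisfies $t'_1\ge t_1$. Descending induction completes the proof.
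\end{proof}

\begin{remark}
Since $\cZ_\chi$ is equivariant, the spherical Hecke algebra of $G$ acts on $\Lambda$ through all the symmetric Laurent polynomials in $x_1,\dots,x_n$. So in the ramified case too, $\HS$ is a free Hecke module, of rank $\sum_r\binom nr=2^n$.
\end{remark}

\section{A local proof of the spherical transfer theorem}\label{sec:proof}

Let $P_r=MU$ be the standard parabolic subgroup of $G'$ with blocks $r$ and $r'=n-r$. Let $U_0$, $M_0$ and $\bar U_0$ be the intersections of $K_r$ with $U$, $M$ and the opposite radical $\bar U$. Convolution in $\cH_r$ is normalized by $\operatorname{vol}K_r=1$.

\begin{lemma}\label{lem:satake}
The $c_{r,m}$ form a basis of $\cH_r$, and $\cS\colon\HG\to\Lambda$ is an isomorphism. The functions in $\cH_r$ have class $\fs_0$. The $(K_r,\omega_r)$-isotypic subspace of $\Ind(\chi)$ is a line if $\chi\in\fs_0$ has type $r$, and is zero otherwise. On this line $\Phi\in\cH_r$ acts by $\cS\Phi(\chi)$.
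\end{lemma}

\begin{proof}
For $f=0$ this is the usual Satake isomorphism \cite[V]{Mac}. Let $f>0$. We first show that an element $g$ intertwining $\omega_r$ lies in $K_rMK_r$.

If $f=1$, the group $K_r$ is parahoric and we may take $g$ monomial. Comparing the two characters on diagonal matrices then gives $g\in M$.

If $f\ge2$, put $e=\diag(0_r,1_{r'})$ and, in block form,
\[
\mathfrak a=\begin{pmatrix}\fp^{f-1}&\cO\\\fp^f&\fp^{f-1}\end{pmatrix},\qquad\mathfrak r=\begin{pmatrix}\fp&\cO\\\fp^f&\fp\end{pmatrix}.
\]
Then $\omega_r(1+Y)=\psi(c\tr eY)$ for $Y\in\mathfrak a$, with $v(c)=-f$, and $c\mathfrak r$ is the lattice dual to $\mathfrak a$. By duality there is an element $Y$ in $(e+\mathfrak r)\cap g(e+\mathfrak r)g^{-1}$. Let $p$ be the residual characteristic. The powers $Y^{p^k}$ converge to an idempotent in the same intersection. The idempotents in $e+\mathfrak r$ are $K_r$-conjugate to $e$, because $\mathfrak r$ is the radical of the order with unit group $K_r$. So $k_1gk_2$ commutes with $e$ for some $k_1,k_2\in K_r$, as required.

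We have $K_r=U_0M_0\bar U_0$, and $\omega_r$ is trivial on $U_0$ and $\bar U_0$. We may therefore apply \cite[Theorems~7.2 and~7.9]{BK}: when the intertwining of such a pair lies in $K_rMK_r$, the $(K_r,\omega_r)$-isotypic subspace of any smooth representation maps isomorphically onto the $(M_0,\omega_r)$-isotypic subspace of its Jacquet module. This gives the assertions about the class and about the isotypic line.

For $t\in M$ we have $\bar U_0t\bar U_0\cap P_r=\{t\}$, so
\[
K_rtK_r\cap P_r=U_0M_0tM_0U_0.
\]
The same observation shows that $k_1tk_2=t$ implies $\omega_r(k_1k_2)=1$. Hence the $c_{r,m}$ are well defined and form a basis. It also shows that the normalized constant term of $c_{r,m}$ along $P_r$ is
\[
q^{\frac12\sum_{i\le r<j}|m_i-m_j|}\,c_{r,m}|_M.
\]
Order $\chi$ with its unramified characters first. The isotypic vector is then supported on $P_rK_r$. Evaluating at $1$ and using the Satake isomorphism for $M$ gives the eigenvalue $\cS c_{r,m}(\chi)$. Finally, the products of Hall--Littlewood polynomials form a basis of $\Lambda$.
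\end{proof}

\begin{proposition}\label{prop:split}
For $\Phi\in\HG$ and $\chi\in\fs_0$ we have $\cB^+(\Phi^\circ,\chi)=\Delta(\chi)\,\cS\Phi(\chi)$.
\end{proposition}

\begin{proof}
Let $\Phi\in\cH_r$. Then $\Phi(X)=\int\Phi(g)\,c_{r,0}(Xg^{-1})\,dg$. By Lemma~\ref{lem:satake} and the duality of $\Ind(\chi)$ with $\Ind(\chi^{-1})$, we may assume that $\Phi=c_{r,0}$ and that $\chi$ has type $r$. By symmetry we may also assume that the $r'$ ramified characters come first. Below, $\prod'$ denotes a product over the pairs $i<j$ with $\chi_i/\chi_j$ unramified.

We have $\cZ_\chi\Phi^\circ=z\,\phi_1\otimes\phi_2$ in $\Ind(\chi^{-1})\otimes\Ind(\chi^{-1})$, with the following vectors. The vector $\phi_1$ is $(K_r,\omega_r)$-isotypic, is supported on $P_{r'}w_0K_r$, and has $\phi_1(w_0)=1$. The vector $\phi_2$ transforms under $K_{r'}$ by $\omega(\det k_{11})$, is supported on $P_{r'}K_{r'}$, and has $\phi_2(1)=1$.

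The constant $z$ is the zeta integral of $X\mapsto c_{r,0}(w_0Xw_0)$. On the support of this function $p_\chi$ factors over the upper left block and its Schur complement. The Gindikin--Karpelevich formula \cite[\S3]{Cas} gives
\[
z=q^{-frr'}(1-q^{-1})^n\prod{}'\,\frac{1-q^{-1}y_{ij}}{1-y_{ij}}.
\]

Let $W$ denote the Jacquet integral for $G'$. For $\phi_1$, only integral elements of $U$ contribute to it. So the Casselman--Shalika formula for $M$ gives
\[
W(\phi_1)=W_M:=\prod{}'\,(1-q^{-1}y_{ij}^{-1}).
\]

For $\phi_2$ we use the rank one local coefficient \cite{Sh}. Let $\mathcal N_i$ be the unnormalized intertwining operator on $\Ind(\nu)$ attached to the $i$-th simple permutation matrix. Then
\[
W=\nu_i(-1)\,\gamma(\nu_i/\nu_{i+1})\,W\circ\mathcal N_i.
\]
Move the ramified characters past the unramified ones, in $rr'$ steps. The image of $\phi_2$ is a vector of the same kind as $\phi_1$. Its value at the permutation matrix interchanging the two blocks is $\int_{\bar U}\phi_2=q^{-frr'}$, where $\bar U$ now belongs to $P_{r'}$. Hence its value at $w_0$ is $\omega(-1)^{\binom{r'}2}q^{-frr'}$, and
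\[
W(\phi_2)=\omega(-1)^{\binom{r'}2}q^{-frr'}\,W_M\prod_{i\le r'<j}\omega(-1)\lambda q^{f/2}y_{ij}^{-f}.
\]
Multiply $z\,W(\phi_1)W(\phi_2)$ by $\prod_{i<j}\gamma(\chi_i/\chi_j)$, and use \eqref{eq:tate} and $\lambda^2=\omega(-1)$. The result is $\cB(\Phi^\circ,\chi)=\omega(-1)^{\binom{r'}2}\Delta(\chi)$. In the chosen order $\prod_{i<j}\chi_j(-1)=\omega(-1)^{\binom{r'}2}$, so $\cB^+(\Phi^\circ,\chi)=\Delta(\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Lemma~\ref{lem:satake} together with Proposition~\ref{prop:iso}, or with the paragraph after Proposition~\ref{prop:casselman} when $f=0$. For part (2), both $\Phi^\circ$ and $\Psi^\circ$ have class $\fs_0$. By Theorem~\ref{thm:level}, they match if and only if their Bessel transforms agree on $\fs_0$. By Propositions~\ref{prop:casselman} and~\ref{prop:split}, this means $\Delta\cdot\cS\Phi=\Delta\cdot\cH\Psi$. Since $\Delta$ is nonzero on every component, this is equivalent to $\cS\Phi=\cH\Psi$.
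\end{proof}

\begin{remark}\label{rem:untranslated}
The Casselman--Shalika formula also evaluates $W_\chi(\phi_K)$ in \eqref{eq:BW}. The same proof then shows that $\Phi^\circ$ matches $\Psi$ itself if and only if
\[
\cS\Phi=q^{-\frac f2\binom{n+1}3}\prod_{i<j}\frac{x_i^{f+1}-x_j^{f+1}}{x_i-x_j}\cdot\cH\Psi.
\]
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:unit}]
A reduced matrix in the support of $\Psi_0$ has all its blocks of type $(0,-f)$, so its sequence is $R=(0,-f,\dots,0,-f)$. Let $R'\succeq R$ be the sequence of another reduced matrix. The sums $R'_{2j-1}+R'_{2j}$ are nondecreasing, the first is at least $-f$, and their total is $-fm$. So they all equal $-f$. Then $R'\succeq R$ and $\delta'_{2j-1}\ge-f$ force $R'=R$.

By Steps 2 and 3 of Proposition~\ref{prop:iso}, $\cH\Psi_0$ is therefore a multiple of a single basis element. It has $\sigma=(-,+,\dots,-,+)$ and equals $(x_1\cdots x_n)^{-fm}$ on type $m$. This element is the Satake transform of $g\mapsto c_{m,0}(\vp^{fm}g)$.

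It remains to find the coefficient. The lattice $L(0,-f)$ has volume $q^{\frac f2\binom n2}$. Eliminating one $2\times2$ block at a time shows that $v(d_i)=\rho_i$ for all $i$ on a proportion $(1-q^{-1})^n$ of it. On that subset $|\det X|^{-n}p_\chi(X)=q^{-fmn+fm/2}x^R$. The leading term of $\prod\sn_{ij}$ is $\lambda^{-m^2}q^{fm^2+\frac f2m(m-1)}x_\sigma$. Multiplying these factors by $\kappa$ gives $\lambda^{-m^2}q^{\frac f2\left(\binom n3+m(m-1)\right)}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
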